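\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,braket,booktabs,times}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Dok}{\hat U_{\mathrm{Dok}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Classical simulation of molecular spectroscopy\\ from arbitrary vibrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
Vibronic spectroscopy is a leading target for bosonic quantum simulators, and Shen et al.\ (arXiv:1702.04859) generated the two-mode photoelectron spectra of SO$_2$ with a trapped ion. Classical algorithms have since matched such devices for Gaussian initial states, and for product states sent through a passive network. A vibrationally excited molecule generally belongs to neither class, because its modes are squeezed both before and after they are mixed. Here, we give a polynomial-time classical algorithm for the full harmonic model, starting from any vibrational level or any other product state. It estimates the complex amplitude of an arbitrary Gaussian transformation with variance at most two, for any number of modes, excitation and squeezing. The spectrum follows with the additive accuracy of a quantum simulator, and the number of operations does not depend on the spectral resolution.

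\medskip
One Sentence Summary: Harmonic vibronic spectra with Duschinsky rotation, frequency changes and displacement can be estimated classically in polynomial time from every vibrational level.
\end{quote}

Boson sampling~\cite{AA} acquired a chemical application when Huh et al.~\cite{Huh} showed that the output of a Gaussian optical circuit, sorted by energy, is a molecular vibronic spectrum. Shen et al.~\cite{Shen} realized this proposal with two phonon modes of one ion, prepared in the ground state, and anticipated that larger versions would be classically intractable. Wang et al.~\cite{Wang} went on to vibrationally excited initial states in a superconducting processor. These non-Gaussian inputs describe individual hot bands and single-vibronic-level fluorescence, and they were later singled out as a candidate for quantum advantage~\cite{Oh}.

In the harmonic model, a molecule has $M$ normal modes, with frequencies $\omega_k$ before the electronic transition and $\omega_k'$ after it. The two sets of coordinates obey the Duschinsky relation $\mathbf Q'=U\mathbf Q+\mathbf d$ with $U$ orthogonal. Up to a constant frequency offset, the Franck--Condon profile of an initial vibrational level $\ket\psi$ is
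\begin{equation}
F(\omega)=\sum_{\mathbf m}|\bra{\mathbf m}\Dok\ket\psi|^2\,\delta(\omega-\mathbf m\cdot\boldsymbol\omega'),
\label{eq:F}
\end{equation}
where $\mathbf m$ runs over Fock states. The Doktorov operator~\cite{Dok} consists of a displacement $\hat D$, a rotation $\hat R$ and two layers of single-mode squeezing $\hat S$ (see Supplementary Materials (SM), SM.A):
\begin{equation}
\Dok=\hat D\,\hat S^\dagger(\boldsymbol\zeta')\,\hat R(U)\,\hat S(\boldsymbol\zeta),\qquad
\zeta_k=\ln\sqrt{\omega_k},\quad \zeta_k'=\ln\sqrt{\omega_k'}.
\label{eq:Dok}
\end{equation}
With $\Omega'=\mathrm{diag}(\omega_k')$, the Fourier transform of the profile is
\begin{equation}
C(t)=\int F(\omega)e^{-i\omega t}d\omega=\bra\psi\hat G(t)\ket\psi,\qquad
\hat G(t)=\Dok^\dagger\,\hat R(e^{-i\Omega't})\,\Dok .
\label{eq:C}
\end{equation}
A simulator measures $\mathbf m$ and finds the intensity of a line to additive error $\epsilon$ from $O(\epsilon^{-2})$ repetitions. This is the accuracy that a classical algorithm has to match.

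Several cases have been matched (Table~\ref{tab}). For ground and thermal states, $C(t)$ is a Gaussian integral~\cite{Baiardi,Oh}. For a Fock state it is a loop hafnian, and the exact method of Oh et al.~\cite{Oh} is exponential in the number of excited modes. Those authors gave efficient estimators for a pure rotation and for a regime of strong squeezing without displacement. Wavepacket~\cite{Zhang} and prescreening~\cite{Kreuz} methods treat large molecules in practice, without a polynomial bound for general initial levels. The strongest general results are due to Lim and Oh. They estimate amplitudes of a \emph{passive} network between product states~\cite{Lim}, which solves the problem posed in Ref.~\cite{Oh} of displaced squeezed Fock states entering an interferometer. For an arbitrary Gaussian circuit, they estimate product observables of polynomial Hilbert--Schmidt norm~\cite{OhLim}, which gives $|C(t)|^2$ but not the phase of $C(t)$.

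The excited molecule, however, is not covered by these results. In Bloch--Messiah form, Eq.~\eqref{eq:Dok} has a second interferometer \emph{in front of} the squeezers. It acts trivially on the vacuum, but in general it entangles an excited Fock state. Already for the SO$_2$ parameters of Ref.~\cite{Shen}, no single-mode Gaussian operations can make $\hat G(t)$ passive at all times (see SM.B). In this report, we remove the restriction to passive networks. To our knowledge, this gives the first polynomial-time algorithm for Eq.~\eqref{eq:F} with a general initial level.

\begin{table}[htbp]
\centering\small
\caption{\textbf{Polynomial-time classical methods for $M$ modes.}}
\label{tab}
\medskip
\begin{tabular}{lp{2.5cm}p{5.2cm}l}
\toprule
Method & Initial state & Transformation & Output\\
\midrule
Refs.~\cite{Baiardi,Oh} & ground, thermal & full Eq.~\eqref{eq:Dok} & spectrum\\
Ref.~\cite{Oh} & Fock & rotation only & spectrum\\
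Ref.~\cite{Lim} & any product & single-mode operations, then a rotation & spectrum\\
Ref.~\cite{OhLim} & any product & full Eq.~\eqref{eq:Dok} & $|C(t)|^2$\\
This work & any product & full Eq.~\eqref{eq:Dok} & $C(t)$, spectrum\\
\bottomrule
\end{tabular}
\end{table}

To state the results, we divide the modes into blocks of at most $b$ modes, where $b$ is a constant. A \emph{product state} is a tensor product of normalized block states, each specified by its Fock coefficients and containing at most $n$ quanta. The case $b=1$ includes every harmonic vibrational level. Larger blocks allow, for example, Fermi resonances in the initial state. Cost is counted in operations on real numbers, with elementary functions, uniform random numbers and diagonalizations of constant size at unit cost.

\medskip\noindent
\textbf{Theorem 1 (amplitudes).} \emph{Let $\hat G$ be any product of $L$ displacement, squeezing and rotation operators on $M$ modes, and let $T$ be its symplectic matrix. There is a deterministic preprocessing of $\hat G$, with cost $O(LM^3+M^6+M^5\ln\|T\|)$, after which the following holds. For any product states $\ket\phi$ and $\ket\psi$, one can generate, at expected cost $O(M^2+M\,\poly(n))$, a complex random variable $\xi$ with}
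\begin{equation}
\mathbb E\,\xi=\bra\phi\hat G\ket\psi,\qquad \mathbb E\,|\xi|^2\le2 .
\label{eq:thm1}
\end{equation}

The constant 2 is also the second moment of an ideal Hadamard test with one shot each for the real and imaginary parts. For spectra, we take a real line shape of unit height, $w(E)=\int e^{iEt}\mu(dt)$, where $\mu$ is a probability distribution that can be sampled at constant cost. Gaussian and Lorentzian lines of any width have this form. The broadened profile $F_w=F*w$ is what a simulator obtains by averaging $w(\omega-\mathbf m\cdot\boldsymbol\omega')$ over its outcomes.

\medskip\noindent
\textbf{Theorem 2 (spectra).} \emph{Let $U$ and $\mathbf d$ be arbitrary, and let $\kappa$ be the ratio of the largest to the smallest of the $2M$ frequencies. For any product state $\ket\psi$ and $0<\epsilon,\eta\le\frac12$, the values of $F_w$ at $N_\omega$ given frequencies can all be estimated to within $\epsilon$, with probability at least $1-\eta$, at expected cost}
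\begin{equation}
O\!\left(\epsilon^{-2}\ln(N_\omega/\eta)\,\big[M^6+M^5\ln\kappa+M\,\poly(n)\big]\right).
\label{eq:thm2}
\end{equation}
\emph{The bound is independent of the line width and of the displacement.}

\medskip
The simulation has three steps: (i) the amplitude is written as a phase-space integral with two Gaussian reference states, (ii) the widths of the reference states are balanced against the transformation, and (iii) the integral is sampled from both its input side and its output side.

For the first step, we write $\hat G=\hat D(\mathbf c)\hat G_0$, where $\hat G_0$ contains no displacement. Let $\ket g$ and $\ket{g'}$ be centered pure Gaussian states that factorize over the blocks. For $\mathbf z\in\mathbb R^{2M}$, we define
\begin{equation}
f(\mathbf z)=\frac{\bra g\hat D^\dagger(\mathbf z)\ket\psi}{(2\pi)^{M/2}},\quad
h(\mathbf z)=\frac{\bra{g'}\hat D^\dagger(\mathbf z)\hat D^\dagger(\mathbf c)\ket\phi}{(2\pi)^{M/2}},\quad
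\alpha=\bra{g'}\hat G_0\ket g .
\label{eq:fh}
\end{equation}
Both functions factorize over the blocks and have unit $L^2$ norm, and (see SM.A)
\begin{equation}
\bra\phi\hat G\ket\psi=\frac1{\alpha^*}\int h^*(T\mathbf z)f(\mathbf z)\,d\mathbf z .
\label{eq:HK}
\end{equation}
This is the Herman--Kluk representation~\cite{HK} with independent initial and final widths~\cite{Kay}. It is exact for Gaussian operators, and its Monte Carlo evaluation is a standard technique~\cite{KLV}. The difficulty is the prefactor. If $\mathbf z$ is drawn from $|f|^2$, as in Ref.~\cite{Lim}, the second moment of the estimator is $|\alpha|^{-2}$. With vacuum reference states this equals $\prod_k\cosh r_k$, where $r_k$ are the Bloch--Messiah squeezing parameters. It is one for a passive network, but it grows exponentially with $M$ at fixed squeezing per mode.

The second step makes the integrand as small as the prefactor is large. For a symplectic matrix $T$, we set
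\begin{equation}
\Delta(T)=\det\frac{1+T\tp T}{2},\qquad X=\frac{1-T\tp T}{1+T\tp T},\qquad Y=\frac{TT\tp-1}{TT\tp+1}.
\label{eq:XY}
\end{equation}
Let $X_j$ and $Y_j$ be the diagonal blocks of $X$ and $Y$. We define the \emph{imbalance} $s(T)$ as the sum of the positive eigenvalues of all the $X_j$ and $Y_j$. In SM.C we prove that, whenever $s(T)<1$,
\begin{equation}
\int|u(\mathbf z)|\,|v(T\mathbf z)|\,d\mathbf z\le\big(1-s(T)\big)^{-M}\Delta(T)^{-1/2}
\label{eq:key}
\end{equation}
for \emph{all} functions $u,v$ of unit norm that factorize over the blocks. The proof starts from Lieb's theorem on Brascamp--Lieb inequalities~\cite{Lieb,BCCT}.

We now give $\ket g$ and $\ket{g'}$ the covariance matrices $KK\tp/2$ and $K'{K'}\tp/2$, with $K$ and $K'$ block diagonal and symplectic. Then $|\alpha|^2=\Delta(\tilde T)^{-1/2}$ for $\tilde T={K'}^{-1}TK$, which is exactly the determinant that appears in Eq.~\eqref{eq:key} for $\tilde T$. By squeezing one block at a time, we reach $s(\tilde T)\le1/(2M)$ in polynomially many steps (see SM.D). For these reference states,
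\begin{equation}
\int|f(\mathbf z)|\,|h(T\mathbf z)|\,d\mathbf z\le2|\alpha|^2,
\label{eq:cancel}
\end{equation}
even if $\alpha$ is still exponentially small. The iteration and its analysis adapt the scaling methods of Linial et al.~\cite{LSW} and Garg et al.~\cite{GGOW}. The new observation is that the scaling stays symplectic, so that it defines physical states whose Herman--Kluk prefactor cancels the Brascamp--Lieb constant.

Finally, we draw $\mathbf z$ from the mixture $\rho(\mathbf z)=\frac12|f(\mathbf z)|^2+\frac12|h(T\mathbf z)|^2$, a variant of Van den Nest's two-sided sampling of overlaps~\cite{VdN}, and return
\begin{equation}
\xi=\frac{h^*(T\mathbf z)f(\mathbf z)}{\alpha^*\rho(\mathbf z)} .
\label{eq:xi}
\end{equation}
Every ingredient, including the phase of $\alpha$, can be computed efficiently (see SM.E). The mean of $\xi$ is given by Eq.~\eqref{eq:HK}. Since $\rho(\mathbf z)\ge|f(\mathbf z)||h(T\mathbf z)|$, Eq.~\eqref{eq:cancel} bounds its second moment by 2. Applying this to $\hat G(t)$ at a random time drawn from $\mu$ gives the spectrum (see SM.F).

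The same estimator gives integrated band intensities, hot bands from non-thermal populations and linear Herzberg--Teller spectra (see SM.F). Theorem 1 also allows $\phi\ne\psi$ and circuits of any length. It therefore covers the cross-correlation functions of resonance Raman scattering, and multi-time Condon response functions on any number of harmonic surfaces. The initial surface may be anharmonic, provided its levels are product states in the above sense.

A many-mode version of the trapped-ion simulator thus has no superpolynomial advantage in estimating these spectra, whichever product state is loaded into it. Its spectra can instead be checked classically, also for non-Gaussian inputs. Our result is analytical, and we report no experiment or numerical test. The $M^6$ term is a worst-case bound, and a polynomial quantum advantage remains possible, particularly for weak lines, where the shot noise of a device is small. The algorithm does not sample the occupation patterns $\mathbf m$, and exact spectra remain \#P-hard~\cite{Oh}. Anharmonic final surfaces and nonadiabatic couplings lie outside the method and are the natural targets for future devices.

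\begin{thebibliography}{99}
\bibitem{AA} S. Aaronson, A. Arkhipov, \emph{Proc. 43rd ACM STOC}, 333 (2011).
\bibitem{Huh} J. Huh, G. G. Guerreschi, B. Peropadre, J. R. McClean, A. Aspuru-Guzik, \emph{Nat. Photon.} \textbf{9}, 615 (2015).
\bibitem{Shen} Y. Shen \emph{et al.}, Quantum simulation of molecular spectroscopy in trapped-ion device, arXiv:1702.04859.
\bibitem{Wang} C. S. Wang \emph{et al.}, \emph{Phys. Rev. X} \textbf{10}, 021060 (2020).
\bibitem{Oh} C. Oh, Y. Lim, Y. Wong, B. Fefferman, L. Jiang, \emph{Nat. Phys.} \textbf{20}, 225 (2024); arXiv:2202.01861.
\bibitem{Dok} E. V. Doktorov, I. A. Malkin, V. I. Man'ko, \emph{J. Mol. Spectrosc.} \textbf{64}, 302 (1977).
\bibitem{Baiardi} A. Baiardi, J. Bloino, V. Barone, \emph{J. Chem. Theory Comput.} \textbf{9}, 4097 (2013).
\bibitem{Zhang} Z. T. Zhang, J. J. L. Van\'\i\v cek, Single vibronic level fluorescence spectra from Hagedorn wavepacket dynamics, arXiv:2403.00577.
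\bibitem{Kreuz} O. Kreuz, S. M. Giesen, J. Huh, R. Berger, Quantum-inspired large-scale calculations of vibronic spectra as benchmarks for Gaussian boson sampling, arXiv:2611.39835.
\bibitem{Lim} Y. Lim, C. Oh, Classical algorithms for estimating expectation values in linear-optical circuits, arXiv:2502.12882.
\bibitem{OhLim} C. Oh, Y. Lim, Classical algorithms for measurement-adaptive Gaussian circuits, arXiv:2509.00746.
\bibitem{HK} M. F. Herman, E. Kluk, \emph{Chem. Phys.} \textbf{91}, 27 (1984).
\bibitem{Kay} K. G. Kay, \emph{J. Chem. Phys.} \textbf{100}, 4377 (1994).
\bibitem{KLV} F. Kr\"oninger, C. Lasser, J. Van\'\i\v cek, Sampling strategies for the Herman--Kluk propagator of the wavefunction, arXiv:2211.13666.
\bibitem{Lieb} E. H. Lieb, \emph{Invent. Math.} \textbf{102}, 179 (1990).
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, T. Tao, \emph{Geom. Funct. Anal.} \textbf{17}, 1343 (2008).
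\bibitem{LSW} N. Linial, A. Samorodnitsky, A. Wigderson, \emph{Combinatorica} \textbf{20}, 545 (2000).
\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira, A. Wigderson, \emph{Geom. Funct. Anal.} \textbf{28}, 100 (2018).
\bibitem{VdN} M. Van den Nest, \emph{Quantum Inf. Comput.} \textbf{11}, 784 (2011).
\bibitem{DK} B. Dias, R. K\"onig, Classical simulation of non-Gaussian bosonic circuits, arXiv:2403.19059.
\end{thebibliography}

\newpage
\section*{Supplementary Materials: Classical simulation of molecular spectroscopy from arbitrary vibrational levels}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{A. Gaussian operators in phase space}

We set $\hbar=1$ and $\hat a_k=(\hat x_k+i\hat p_k)/\sqrt2$, so that the vacuum has covariance matrix $1/2$. For $\mathbf z=(\mathbf q,\mathbf p)$ and real $\boldsymbol\zeta$, the displacement and squeezing operators act on wave functions as
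\begin{align}
(\hat D(\mathbf z)\psi)(\mathbf x)&=e^{i\mathbf p\cdot(\mathbf x-\mathbf q/2)}\psi(\mathbf x-\mathbf q),\label{eq:D}\\
(\hat S(\boldsymbol\zeta)\psi)(\mathbf x)&=e^{\sum_k\zeta_k/2}\,\psi(e^{\zeta_1}x_1,\dots,e^{\zeta_M}x_M).\label{eq:S}
\end{align}
For a unitary matrix $V$, the rotation is defined by $\hat R^\dagger(V)\hat{\mathbf a}\hat R(V)=V\hat{\mathbf a}$ and $\hat R(V)\ket{\mathbf 0}=\ket{\mathbf 0}$. These operators generate all Gaussian unitaries up to a phase.

A product $\hat G_0$ of squeezers and rotations satisfies $\hat G_0\hat D(\mathbf z)\hat G_0^\dagger=\hat D(T\mathbf z)$, where $T\tp JT=J$ and $\det T=1$. The symplectic form $J$ is block diagonal when the coordinates are grouped by blocks. We also have
\begin{equation}
\hat D(\mathbf z)\hat D(\mathbf z')=e^{i(\mathbf p\cdot\mathbf q'-\mathbf q\cdot\mathbf p')/2}\hat D(\mathbf z+\mathbf z').
\label{eq:DD}
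\end{equation}
Moving all displacements to the left therefore gives $\hat G=\hat D(\mathbf c)\hat G_0$ at cost $O(LM^3)$, with a known phase that we include in $\hat G_0$.

The orthogonality relation for displacements reads
\begin{equation}
\frac1{(2\pi)^M}\int\hat D(\mathbf z)\ket u\bra v\hat D^\dagger(\mathbf z)\,d\mathbf z=\braket{v|u}\,\hat 1 .
\end{equation}
The choices $u=v=g$ and $u=v=g'$ give $\|f\|_2=\|h\|_2=1$. The choice $\ket u=\hat G_0^\dagger\ket{g'}$, $\ket v=\ket g$ gives
\begin{equation}
\int h^*(T\mathbf z)f(\mathbf z)\,d\mathbf z
=\int\frac{d\mathbf z}{(2\pi)^M}\bra\phi\hat G\,\hat D(\mathbf z)\hat G_0^\dagger\ket{g'}\bra g\hat D^\dagger(\mathbf z)\ket\psi
=\alpha^*\bra\phi\hat G\ket\psi .
\end{equation}
Two centered pure Gaussian states with covariance matrices $\Sigma$ and $\Sigma'$ have squared overlap $\det(\Sigma+\Sigma')^{-1/2}$. Hence
\begin{equation}
|\alpha|^2=\det\left(\frac{TKK\tp T\tp+K'{K'}\tp}2\right)^{-1/2}=\Delta({K'}^{-1}TK)^{-1/2}.
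\label{eq:alpha}
\end{equation}
In particular $\alpha\ne0$, which proves Eq.~\eqref{eq:HK}.

The singular values of $T$ come in pairs $e^{\pm r_k}$, so $\Delta(T)=\prod_k\cosh^2r_k$ and
\begin{equation}
0\le\ln\Delta(T)\le2M\ln\|T\| .
\label{eq:range}
\end{equation}
The matrices $X$ and $Y$ are symmetric, have norm less than one, and satisfy
\begin{equation}
(1+T\tp T)^{-1}=\frac{1+X}2,\qquad T(1+T\tp T)^{-1}T\tp=\frac{1+Y}2 .
\label{eq:proj}
\end{equation}
Replacing $T$ by $T^{-1}$ exchanges $X$ and $Y$ and preserves $\Delta$. From $J(T\tp T)J^{-1}=(T\tp T)^{-1}$ we get $JXJ^{-1}=-X$, and likewise for $Y$. Taking diagonal blocks,
\begin{equation}
J_jX_jJ_j^{-1}=-X_j,\qquad J_jY_jJ_j^{-1}=-Y_j .
\label{eq:anti}
\end{equation}
The eigenvalues of each $X_j$ and $Y_j$ thus come in pairs $\pm\gamma$. Over all blocks, at most $2M$ of them are positive, and the negative ones sum to $-s(T)$.

\subsection*{B. Molecular parameters and the limit of passive networks}

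The symplectic matrix of $\Dok$ acts as $\Lambda={\Omega'}^{1/2}U\Omega^{-1/2}$ on positions and as $(\Lambda\tp)^{-1}$ on momenta, where $\Omega=\mathrm{diag}(\omega_k)$. This matrix and its inverse have norm at most $\sqrt\kappa$, and the symplectic matrix of a rotation is orthogonal. The circuit $\hat G(t)$ therefore has
\begin{equation}
L=9,\qquad\|T(t)\|\le\kappa\quad\text{for all }t .
\label{eq:kappa}
\end{equation}

We next show that $\hat G(t)$ is in general not a passive network dressed with single-mode Gaussian operations. Let $T_{12}$ be the $2\times2$ part of $T$ that maps the quadratures of mode 2 to those of mode 1. Single-mode operations multiply $T_{12}$ on either side by matrices of determinant one, so $\det T_{12}$ is invariant. For a passive network $\hat R(V)$, it equals $|V_{12}|^2\ge0$.

Consider two modes with Duschinsky angle $\theta$. In mass-weighted coordinates, which differ from ours by single-mode squeezing, the $k$-th final mode evolves by
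\begin{equation}
E_k(t)=\begin{pmatrix}\cos\omega_k't&(\sin\omega_k't)/\omega_k'\\-\omega_k'\sin\omega_k't&\cos\omega_k't\end{pmatrix}.
\end{equation}
It follows that $T_{12}=\sum_kU_{k1}U_{k2}E_k=\cos\theta\sin\theta\,(E_1-E_2)$. At $t_*=2\pi/(\omega_1'-\omega_2')$ the two phases agree modulo $2\pi$, and
\begin{equation}
\det T_{12}=-\cos^2\theta\,\sin^2\theta\;\frac{(\omega_1'-\omega_2')^2}{\omega_1'\omega_2'}\,\sin^2(\omega_2't_*) .
\end{equation}
For SO$_2\to$ SO$_2^+$, Ref.~\cite{Shen} uses $\theta=0.189$ and $(\omega_1',\omega_2')=(1112.7,\,415.0)$ cm$^{-1}$. Here $\omega_2't_*/\pi=830/697.7$ is not an integer, so $\det T_{12}<0$. Two modes are easy to treat directly. The example shows that ordinary Duschinsky mixing already leaves the class of operators treated in Ref.~\cite{Lim}.

\subsection*{C. Bound on the overlap of product functions}

\textbf{Lemma 1.} \emph{Let $T$ be symplectic with $s=s(T)<1$. For all block-diagonal positive definite $2M\times2M$ matrices $A$ and $B$,}
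\begin{equation}
\det\frac{A+T\tp BT}{2}\ge(1-s)^{2M}\,\Delta(T)\,\sqrt{\det A\,\det B}.
\label{eq:det}
\end{equation}

\noindent\emph{Proof.} Choose orthonormal eigenvectors $\mathbf e_1,\dots,\mathbf e_{2M}$ of $A$ and $\mathbf e_{2M+1},\dots,\mathbf e_{4M}$ of $B$, each supported in one block, with eigenvalues $\lambda_1,\dots,\lambda_{4M}$. Put $N=(1+T\tp T)^{-1/2}$. Define $\mathbf v_i=N\mathbf e_i$ for $i\le2M$ and $\mathbf v_i=NT\tp\mathbf e_i$ for $i>2M$. Then
\begin{equation}
\sum_i\mathbf v_i\mathbf v_i\tp=1,\qquad H:=\sum_i\lambda_i\mathbf v_i\mathbf v_i\tp=N(A+T\tp BT)N .
\end{equation}
With $\tau=1-s$, the claim is $\det H\ge\tau^{2M}\prod_i\lambda_i^{1/2}$.

By Eq.~\eqref{eq:proj}, $2|\mathbf v_i|^2-1$ equals $\mathbf e_i\tp X\mathbf e_i$ for $i\le2M$ and $\mathbf e_i\tp Y\mathbf e_i$ otherwise. The sum of a quadratic form over an orthonormal set is at least the sum of its negative eigenvalues. Applying this to each $X_j$ and $Y_j$, we find for every index set $\mathcal C$ that
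\begin{equation}
\sum_{i\in\mathcal C}|\mathbf v_i|^2\ge\frac{|\mathcal C|-s}2 .
\label{eq:cols}
\end{equation}
Let $\mathbf u_1,\dots,\mathbf u_{2M}$ be orthonormal eigenvectors of $H$, and put $P_{ki}=(\mathbf u_k\cdot\mathbf v_i)^2$. Each row of $P$ sums to one, column $i$ sums to $|\mathbf v_i|^2$, and $\det H=\prod_k\sum_iP_{ki}\lambda_i$.

For a set $\mathcal R$ of rows and a set $\mathcal C$ of columns, let $P(\mathcal R,\mathcal C)$ be the sum of the corresponding entries, and let $\ell=|\mathcal R|+|\mathcal C|/2-2M$. We claim that
\begin{equation}
P(\mathcal R,\mathcal C)\ge\tau\ell .
\label{eq:hall}
\end{equation}
This is trivial if $\ell\le0$. Otherwise $\ell\ge1/2$, because $2\ell$ is an integer. The rows outside $\mathcal R$ have total weight $2M-|\mathcal R|$, so Eq.~\eqref{eq:cols} gives $P(\mathcal R,\mathcal C)\ge\ell-s/2\ge(1-s)\ell$.

Now form a network with capacity $\tau$ from a source to each row, $P_{ki}$ from row $k$ to column $i$, and $\tau/2$ from each column to a sink. Consider a cut that has exactly the rows $\mathcal R$ on the source side and exactly the columns $\mathcal C$ on the sink side. By Eq.~\eqref{eq:hall}, its capacity is
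\begin{equation}
\tau(2M-|\mathcal R|)+P(\mathcal R,\mathcal C)+\frac\tau2(4M-|\mathcal C|)=2M\tau+P(\mathcal R,\mathcal C)-\tau\ell\ge2M\tau .
\end{equation}
By the max-flow min-cut theorem, some flow saturates all source and sink edges. Dividing it by $\tau$ gives numbers $y_{ki}\ge0$ with $\sum_iy_{ki}=1$, $\sum_ky_{ki}=1/2$ and $\tau y_{ki}\le P_{ki}$. The weighted arithmetic--geometric mean inequality then yields
\begin{equation}
\det H\ge\tau^{2M}\prod_k\sum_iy_{ki}\lambda_i\ge\tau^{2M}\prod_{k,i}\lambda_i^{y_{ki}}=\tau^{2M}\prod_i\lambda_i^{1/2}.\qquad\square
\end{equation}

To pass from determinants to arbitrary functions, we use Lieb's theorem (Ref.~\cite{Lieb}; Theorem 1.9 of Ref.~\cite{BCCT}). Let $\Pi_j$ be linear maps from a Euclidean space onto Euclidean spaces, and let $p_j>0$. The best constant $\mathcal B$ in
\begin{equation}
\int\prod_jF_j(\Pi_j\mathbf z)^{p_j}\,d\mathbf z\le\mathcal B\prod_j\Big(\int F_j\Big)^{p_j},
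\end{equation}
over all nonnegative integrable $F_j$, is the best constant for centered Gaussians:
\begin{equation}
\mathcal B^2=\sup_{A_j>0}\frac{\prod_j(\det A_j)^{p_j}}{\det\big(\sum_jp_j\Pi_j\tp A_j\Pi_j\big)} .
\end{equation}
We take the maps $\mathbf z\mapsto\mathbf z_j$ and $\mathbf z\mapsto(T\mathbf z)_j$ for all blocks $j$, with every exponent equal to $1/2$. For the $F_j$ we take the squared moduli of the factors of $u$ and $v$. The left side is then the integral in Eq.~\eqref{eq:key}, and Lemma 1 gives
\begin{equation}
\mathcal B^2=\sup_{A,B}\frac{\sqrt{\det A\,\det B}}{\det[(A+T\tp BT)/2]}\le\frac{(1-s)^{-2M}}{\Delta(T)} .
\end{equation}
This proves Eq.~\eqref{eq:key}.

\subsection*{D. Method for balancing the reference states}

\textbf{Lemma 2.} \emph{For any symplectic $T$, one can find block-diagonal symplectic matrices $K,K'$ with $s({K'}^{-1}TK)\le1/(2M)$ at cost $O(M^6+M^5\ln\|T\|)$.}

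\medskip\noindent\emph{Proof.} Start with $K=K'=1$. Throughout the proof, $X$, $Y$, $s$ and $\Delta$ refer to the current matrix $\tilde T={K'}^{-1}TK$. While $s>1/(2M)$, select the matrix with the largest eigenvalue among all $X_j$ and $Y_j$. If it is $X_j$, replace $K$ by $KE$, where $E$ equals
\begin{equation}
E_j=\left(\frac{1+X_j}{1-X_j}\right)^{1/2}
\end{equation}
on block $j$ and the identity elsewhere. If it is $Y_j$, define $E$ from $Y_j$ in the same way and replace $K'$ by $K'E$. By Eq.~\eqref{eq:anti}, $JEJ^{-1}=E^{-1}$. Since $E$ is symmetric, it is symplectic.

We first compute the effect of one step. In the case of $X_j$, the matrix $E^{-2}-1$ equals $-2X_j(1+X_j)^{-1}$ on block $j$ and vanishes elsewhere. Using $\det E=1$ and Eq.~\eqref{eq:proj},
\begin{equation}
\frac{\Delta(\tilde TE)}{\Delta(\tilde T)}=\frac{\det(E^{-2}+\tilde T\tp\tilde T)}{\det(1+\tilde T\tp\tilde T)}
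=\det\Big[1+(E^{-2}-1)\frac{1+X}2\Big]=\det(1-X_j).
\end{equation}
The last determinant is $\prod(1-\gamma^2)$, taken over the positive eigenvalues $\gamma$ of $X_j$. The case of $Y_j$ follows by inverting $\tilde T$. The selected eigenvalue satisfies $\gamma_{\max}\ge s/(2M)$, so each step lowers $\ln\Delta$ by at least $s^2/(4M^2)$.

We next bound the decrease that remains available. Any later iterate has the form $K_2^{-1}\tilde TK_1$ with $K_1,K_2$ block diagonal and symplectic. For $s\le1/2$, Lemma 1 with $A=(K_1K_1\tp)^{-1}$ and $B=(K_2K_2\tp)^{-1}$ gives
\begin{equation}
\ln\Delta(\tilde T)-\ln\Delta(K_2^{-1}\tilde TK_1)\le-2M\ln(1-s)\le4Ms .
\label{eq:gap}
\end{equation}

Since $\ln\Delta\ge0$, we reach $s\le1/2$ within $16M^2\ln\Delta(T)$ steps. Once $s\le2^{-k}$ for some $k\ge1$, Eq.~\eqref{eq:gap} limits all further decrease to $4M2^{-k}$. Until $s\le2^{-k-1}$ first holds, each step uses at least $2^{-2k}/(16M^2)$ of this amount, so there are at most $64M^32^k$ such steps. Summing over the $k$ with $2^k<2M$, the total number of steps is
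\begin{equation}
N_{\rm step}\le16M^2\ln\Delta(T)+256M^4 .
\end{equation}
A step changes $\tilde T\tp\tilde T$ and $\tilde T\tilde T\tp$ by matrices of rank at most $4b$. The Woodbury formula therefore updates $X$ and $Y$ at cost $O(M^2)$. Equation~\eqref{eq:range} completes the proof. $\square$

\medskip
The squeezing parameters of the reference states stay polynomially bounded. Indeed, $\ln\|E\|=\ln(1+\gamma_{\max})-\frac12\ln(1-\gamma_{\max}^2)$, and summing over the steps gives $\ln\|K\|+\ln\|K'\|\le N_{\rm step}\ln2+\frac12\ln\Delta(T)$. For a passive network, $X=Y=0$ and no step is needed.

\subsection*{E. Evaluation and sampling of the integrand}

We first compute $\alpha$ with its phase; general methods for tracking such phases are given in Ref.~\cite{DK}. A centered Gaussian state has the two forms
\begin{equation}
g(\mathbf x)=\mathcal N e^{-\mathbf x\tp\Gamma\mathbf x/2},\qquad
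\ket g=\nu\exp\Big(\frac12\sum_{k,l}Z_{kl}\hat a_k^\dagger\hat a_l^\dagger\Big)\ket{\mathbf 0},
\end{equation}
with $\Gamma$ symmetric and $\mathrm{Re}\,\Gamma>0$. They are related by
\begin{equation}
Z=\frac{1-\Gamma}{1+\Gamma},\qquad\nu=\braket{\mathbf 0|g}=\mathcal N\pi^{M/4}\det\Big(\frac{1+\Gamma}2\Big)^{-1/2}.
\end{equation}
In terms of the position and momentum parts of $K$, the state with covariance matrix $KK\tp/2$ has $\Gamma=(K_{pp}-iK_{px})(K_{xx}+iK_{xp})^{-1}$. We fix its phase by $\mathcal N=\det(\mathrm{Re}\,\Gamma/\pi)^{1/4}$, and do the same for $K'$.

A squeezing layer changes $(\mathcal N,\Gamma)$ according to Eq.~\eqref{eq:S}. A rotation maps $(\nu,Z)$ to $(\nu,VZV\tp)$. Propagating $\ket g$ through the layers gives the parameters $(\mathcal N_1,\Gamma_1)$ of $\hat G_0\ket g$. If $\ket{g'}$ has parameters $(\mathcal N',\Gamma')$, then
\begin{equation}
\alpha={\mathcal N'}^*\mathcal N_1(2\pi)^{M/2}\det({\Gamma'}^*+\Gamma_1)^{-1/2}.
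\end{equation}
Each complex square root above comes from a convergent Gaussian integral. Integrating one variable at a time shows that it is the product of the principal square roots of the pivots in Gaussian elimination, all of which have positive real part. There is thus no sign ambiguity, and the cost is $O(LM^3)$.

We next treat $f$, one block at a time. For a block of $b'\le b$ modes, the wave function is a polynomial of degree at most $n$ times $e^{-|\mathbf x|^2/2}$. Inserting Eq.~\eqref{eq:D} into Eq.~\eqref{eq:fh} and completing the square gives
\begin{equation}
f_j(\mathbf z_j)=\mathcal P_j(\mathbf z_j)\,e^{-\mathbf z_j\tp\Xi_j\mathbf z_j/2}.
\end{equation}
Here $\mathcal P_j$ is a polynomial of degree at most $n$ in $2b'$ variables, obtained from Gaussian moments at cost $\poly(n)$. The matrix $\Xi_j$ does not depend on the block state. Its real part is positive definite, since $f_j$ is square integrable when that state is the vacuum.

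In the variable $\mathbf y=(\mathrm{Re}\,\Xi_j)^{1/2}\mathbf z_j$, the probability density $|f_j|^2$ becomes $|u(\mathbf y)|^2$, where $u$ is a unit vector in the span of products of the Hermite functions $\chi_0,\dots,\chi_n$. On the span of $\chi_0,\dots,\chi_k$, the operators $y$ and $d/dy$ have norm at most $\sqrt{2k+2}$. Applying $\sup|v|^2\le\|v\|_2\|v'\|_2$ to $v=\chi_k$ and to $v=y\chi_k$ gives $(1+y^2)\chi_k(y)^2\le(2n+4)^{3/2}$ for $k\le n$. By the Cauchy--Schwarz inequality,
\begin{equation}
|u(\mathbf y)|^2\le\prod_{i=1}^{2b'}\sum_{k=0}^n\chi_k(y_i)^2\le\prod_{i=1}^{2b'}\frac{(n+1)(2n+4)^{3/2}}{1+y_i^2}.
\end{equation}
Rejection sampling from independent Cauchy variables is therefore exact and needs $\poly(n)$ trials on average, whatever the squeezing of the reference state.

The same applies to $h$, because by Eq.~\eqref{eq:DD} the displacement $\mathbf c$ only shifts the argument and adds a known phase. To sample $|h(T\mathbf z)|^2$, we sample $|h|^2$ and apply $T^{-1}$. Drawing from $\rho$ and evaluating Eq.~\eqref{eq:xi} thus have expected cost $O(M^2+M\,\poly(n))$.

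\subsection*{F. Statistical errors of amplitudes and spectra}

\emph{Proof of Theorem 1.} Take $K$, $K'$ and $\tilde T={K'}^{-1}TK$ from Lemma 2. The functions $u(\mathbf y)=f(K\mathbf y)$ and $v(\mathbf y)=h(K'\mathbf y)$ factorize over the blocks and have unit norm. Substituting $\mathbf z=K\mathbf y$ and using Eqs.~\eqref{eq:key} and \eqref{eq:alpha},
\begin{equation}
\int|f(\mathbf z)||h(T\mathbf z)|\,d\mathbf z=\int|u(\mathbf y)||v(\tilde T\mathbf y)|\,d\mathbf y
\le\Big(1-\frac1{2M}\Big)^{-M}|\alpha|^2\le2|\alpha|^2 .
\end{equation}
The last step is Bernoulli's inequality, and the result is Eq.~\eqref{eq:cancel}. The estimator \eqref{eq:xi} is unbiased by Eq.~\eqref{eq:HK}, and
\begin{equation}
\mathbb E|\xi|^2=\frac1{|\alpha|^2}\int\frac{|f(\mathbf z)|^2|h(T\mathbf z)|^2}{\rho(\mathbf z)}\,d\mathbf z
\le\frac1{|\alpha|^2}\int|f(\mathbf z)||h(T\mathbf z)|\,d\mathbf z\le2 .
\end{equation}
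The costs were established in SM.A, SM.D and SM.E. None of $K$, $K'$ and $\alpha$ depends on $\phi$ or $\psi$. $\square$

\medskip\noindent
\emph{Proof of Theorem 2.} By Eq.~\eqref{eq:C}, $F_w(\omega)=\int e^{i\omega t}C(t)\,\mu(dt)$. Draw $t$ from $\mu$, and generate one variable $\xi_t$ by Theorem 1 with $\hat G=\hat G(t)$ and $\phi=\psi$. By Eq.~\eqref{eq:kappa}, the expected cost is $O(M^6+M^5\ln\kappa+M\,\poly(n))$ for every $t$. For each $\omega$, the variable $\mathrm{Re}(e^{i\omega t}\xi_t)$ has mean $F_w(\omega)$ and variance at most 2.

By Chebyshev's inequality, the average of $\lceil8/\epsilon^2\rceil$ independent copies is within $\epsilon$ of $F_w(\omega)$ with probability at least $3/4$. By Hoeffding's inequality, the median of an odd number $k\ge8\ln(N_\omega/\eta)$ of independent averages fails with probability at most $e^{-k/8}\le\eta/N_\omega$. A union bound shows that one list of pairs $(t,\xi_t)$ serves all $N_\omega$ frequencies. Equation~\eqref{eq:thm2} is the cost of producing this list, which represents the estimated spectrum. Reading off a value from it takes $O(1)$ further operations per pair. $\square$

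\medskip
We conclude with the three extensions mentioned in the main text.

(i) \emph{Band intensities.} Consider a bin $[\omega_a,\omega_b]$ of width $W$, with its edges smoothed by a normalized Gaussian of standard deviation $\sigma\le W/2$. Its intensity is $\int\beta(t)C(t)\,dt$, where
\begin{equation}
\beta(t)=e^{-\sigma^2t^2/2}\,\frac{e^{i\omega_bt}-e^{i\omega_at}}{2\pi it},\qquad
|\beta(t)|\le\bar\beta(t):=\frac1{2\pi}\min\Big\{W,\frac2{|t|},\frac2{\sigma t^2}\Big\}.
\end{equation}
The integral of $\bar\beta$ is $I=\frac2\pi\big(2+\ln\frac W{2\sigma}\big)$. If $t$ is drawn from $\bar\beta/I$, then $I\xi_t\,\beta(t)/\bar\beta(t)$ is unbiased and has second moment at most $2I^2$. Sharp bin edges therefore cost only a squared logarithm.

(ii) \emph{Hot bands.} Let the initial state be a mixture of product levels $\psi$ with vibrational energies $E_\psi$, and suppose that the populations can be sampled. We draw $\psi$ and use $e^{iE_\psi t}\xi_t$ in place of $\xi_t$. This shifts each profile by its initial energy and keeps the second moment at most 2.

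(iii) \emph{Herzberg--Teller terms.} Write a transition dipole that is affine in the coordinates as $\hat\mu=\mu_0+\sum_j\hat\mu_j$, where $\hat\mu_j$ acts on block $j$ and has zero mean in $\psi$. The vectors $\ket\psi$ and $\hat\mu_j\ket\psi$ are mutually orthogonal and factorize over the blocks. After normalization, $\hat\mu\ket\psi$ is thus a combination $\sum_jc_j\ket{\psi_j}$ of at most $M+1$ product states with at most $n+1$ quanta per block, and $\sum_j|c_j|^2=1$. We draw a pair $(j,k)$ with probability proportional to $|c_jc_k|$ and apply Theorem 1 to $\bra{\psi_j}\hat G(t)\ket{\psi_k}$. After reweighting, this gives an unbiased estimator of the normalized correlation function, with second moment at most $2(\sum_j|c_j|)^4\le2(M+1)^2$.

\end{document}
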